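\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\rule{3mm}{3mm}}
\newcommand{\itbf}{\itshape\bfseries}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbS}{{\mathbb S}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Discrete exponential functions on arbitrary rhombic tilings.\\
Integral representations and a sharp growth threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} Discrete holomorphic functions on a rhombic tiling of
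the plane are considered, with no restriction on the slopes or on the angles.
We prove that every such function, whatever its growth, is an absolutely
convergent integral of discrete exponential functions, and we determine all
measures that can be used for this. This answers a question of Kenyon without
the two hypotheses, quasicrystallicity and exponential growth, under which it
was treated by Bobenko, Mercat and Suris. Their contour integral, with a
holomorphic density, is shown to exist on every tiling for all functions of
exponential type less than $1$, with optimal bounds relating the type to the
domain of the density. The threshold $1$ is sharp, already for tilings with
three slopes. In particular, their theorem needs an additional hypothesis, and
we find the necessary and sufficient one. We also classify the functions of
polynomial growth and obtain the asymptotics of Green's function with an
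absolute constant.}

\section{Introduction}

Superposition of exponentials is among the oldest ways of solving linear
equations. For the Cauchy-Riemann equations it leads to P\'olya's
representation of entire functions of exponential type \cite{Bo}, and for
general equations with constant coefficients to the fundamental principle of
Ehrenpreis \cite{Eh}. This paper is devoted to the corresponding problem of
discrete complex analysis.

The theory of discrete holomorphic functions was founded on the square lattice
\cite{F,D1} and carried over to rhombic tilings by Duffin \cite{D2}. A rhombic
tiling need not have any symmetries, so Fourier analysis is not available.
Nevertheless, it supports the {\it discrete exponential functions} of Mercat
\cite{M} and Kenyon \cite{K},
\begin{equation}\label{exp}
e(x;\lambda)=\prod_j\frac{\lambda+\alpha_j}{\lambda-\alpha_j},
\end{equation}
where the unit vectors $\alpha_j$ are the edges of a path from a fixed vertex
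$0$ to $x$. Kenyon used their superpositions to construct discrete holomorphic
functions, and raised the question whether they are dense among all of them
(we follow the formulation in \cite[Sect.~7]{BMS}).

On the square lattice, functions of exponential growth were studied by
Zeilberger \cite{Z}. Mercat \cite{M} proved that exponentials span all discrete
holomorphic functions on a finite combinatorially convex map. For infinite
tilings, the most general statement known to us is the theorem of Bobenko,
Mercat and Suris \cite[Sect.~7]{BMS}, see also \cite[Theorem 5.9]{BS}. It
asserts that on a {\it quasicrystallic} tiling (one with finitely many slopes)
every discrete holomorphic function of {\it at most exponential growth} has the
form
\begin{equation}\label{BMS}
f(x)-f(0)=\frac{1}{2\pi i}\int_\Gamma g(\lambda)e(x;\lambda)\,d\lambda,
\end{equation}
where $g$ is holomorphic near the poles of the exponentials, and $\Gamma$
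surrounds these poles. The estimates of exponentials and of Green's function in
\cite{K,Bu,CS} allow more general tilings, but they require the rhombus angles
to stay away from $0$ and $\pi$.

We work on an arbitrary rhombic tiling. The {\it type} of a function is
$\tau(f)=\limsup_{|x|\to\infty}|x|^{-1}\log^+|f(x)|$, where $|x|$ is the
Euclidean norm. The following results are obtained.
\begin{itemize}
\item Every discrete holomorphic function on every rhombic tiling is an
 absolutely convergent integral of exponentials over the unit circle, and also
 an absolutely convergent series of exponentials. More generally, we
 characterize the measures with respect to which all discrete holomorphic
 functions can be so represented (Theorem \ref{Th main}).
\item If $\tau(f)<1$, then (\ref{BMS}) holds with a unique $g$ holomorphic in
 the annulus $2|\lambda|/(1+|\lambda|^2)>\tau(f)$. Conversely, the annulus of
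 holomorphy of $g$ bounds the type of $f$ (Theorem \ref{Th Polya}). Both bounds
 are optimal, and the statement fails for type $1$ (Theorem \ref{Th sharp}).
\item The theorem of \cite{BMS} is not correct as stated: it fails on tilings
 with three slopes for functions of type arbitrarily close to $1$. It holds on
 a given quasicrystallic tiling if and only if the $n$-th strip of each slope
 lies within distance $O(n)$ of the origin. On periodic and Penrose tilings it
 holds, and we express the type exactly through the domain of $g$
 (Theorem \ref{Th quasi}).
\item Functions of growth $O(|x|^n)$ form a space of dimension $2n+2$
 (Corollary \ref{Cor Liouville}), and the asymptotic formula for Green's
 function holds with an absolute constant (Proposition \ref{Prop Green}).
\end{itemize}
Several tools are borrowed. Strips are taken from \cite{K,KS}, the Cauchy kernel
in the form of an integral over a ray is Kenyon's \cite{K}, and the power series
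of Sect.~\ref{Sect spectral} generalize those of \cite{BMS}. The
functional-analytic step in Sect.~\ref{Sect main} is a form of Eidelheit's
theorem \cite{Ei}. All that we need is proved below, since the usual assumptions
on the angles are not at our disposal.

\section{Rhombic tilings and their strips}

\begin{definition}
A {\itbf rhombic tiling} is a locally finite cell decomposition $\cD$ of $\bbC$
whose faces are non-degenerate rhombi with unit sides. It is {\itbf
quasicrystallic} if the set $A\subset\bbS^1$ of its directed edge vectors is
finite.
\end{definition}
Faces are taken to be closed. Vertices are regarded as complex numbers, and $0$
is one of them. A vertex is {\it black} if it is joined to $0$ by a path of even
length, and {\it white} otherwise.

\begin{definition}
A function $f:V(\cD)\to\bbC$ is {\itbf discrete holomorphic} if on each face
$Q=(x_0,y_0,x_1,y_1)$
\begin{equation}\label{CR}
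\frac{f(x_1)-f(x_0)}{x_1-x_0}=\frac{f(y_1)-f(y_0)}{y_1-y_0}.
\end{equation}
The common value is denoted by $\partial f(Q)$.
\end{definition}
The product (\ref{exp}) does not depend on the path and satisfies (\ref{CR})
identically in $\lambda$. Note that $e(x;\infty)=1$, that
$e(x;-\lambda)=1/e(x;\lambda)$, and that $e(x;0)$ equals $1$ at black vertices
and $-1$ at white ones.

Since the faces are parallelograms, every odd function $G:\bbS^1\to\bbC$ defines
a continuous function $H_G:\bbC\to\bbC$ which vanishes at $0$, is affine on
faces, and has the increment $G(\beta)$ along each edge with the vector $\beta$.
If $G(\pm\alpha)=\pm1$ and $G=0$ elsewhere, we write $H_G=n_\alpha$. This
function is non-decreasing along all lines of direction $\alpha$. At a vertex
$x$, the integer $n_\alpha(x)$ is the order of the pole of $e(x;\cdot)$ at
$\alpha$, zeros being counted negatively. Put
\[
m(\alpha)=\sup_{x\in V(\cD)}n_\alpha(x)\in\{0,1,\ldots,\infty\},\qquad
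P=\{\alpha\in\bbS^1:\ m(\alpha)>0\}.
\]

A {\itbf strip} is a bi-infinite sequence of faces in which each face meets its
two neighbors along opposite sides, the {\it traverse edges}. We identify a
strip with the polygonal line through the midpoints of these edges. If their
vectors are $\pm\alpha$, then ${\rm Im}(z/\alpha)$ is strictly monotone along
the strip. So the strip is a graph over an open interval of the line orthogonal
to $\alpha$. It is closed by local finiteness, and it cuts the plane in two. The
component into which $\alpha$ points is its {\it $\alpha$-side}. A ray of
direction $\alpha$ starting on this side never leaves it. Any other strip, being
monotone as well, makes all its crossings with strips of traverse vector
$\pm\alpha$ in the same direction. In particular, two strips cross at most once,
and there are infinitely many strips.

When the angles degenerate, a strip may be a graph over a proper interval. For
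this reason the next statement needs a proof.

\begin{lemma}\label{Lem nested}
The $\alpha$-sides of two strips with traverse vectors $\pm\alpha$ are nested.
\end{lemma}
{\bf Proof.} Assume $\alpha=i$, and denote the upper sides of the strips $S,T$
by $S^+,T^+$. The strips are disjoint. If $S^+,T^+$ are not nested, then, after
a reflection in the real axis if necessary, each strip lies on the lower side of
the other. Then $S\cup S^+$ and $T\cup T^+$ are disjoint, and no vertical line
meets both strips. Let $S$ be the left one. At the right end of its interval,
the closed graph $S$ tends to $+\infty$ or to $-\infty$. In the second case the
half-plane to the right of $S$, which contains $T$, would lie in $S^+$. Thus $S$
tends to $+\infty$.

Fix $p\in S$ and $q\in T$. Let $U$ be a strip crossing $S$ to the right of $p$,
with traverse vector $\beta$, ${\rm Re}\,\beta>0$. Suitably oriented, $U$ can
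cross $S$ and $T$ only upwards. It ends up in $S^+$, and therefore does not meet
$T\cup T^+$. The part of $S$ to the right of the crossing lies on the
$\beta$-side of $U$, while $p$ does not. A ray of direction $\beta$ issuing from
a sufficiently high point of this part passes vertically above $q$, and so meets
$T^+$. Hence the connected set $T\cup T^+$ lies on the $\beta$-side of $U$, and
$U$ separates $p$ from $q$. Thus infinitely many strips meet the segment
$[p,q]$, contrary to local finiteness. \qed

\begin{corollary}\label{Cor connected}
For $\alpha\in\bbS^1$ and $n\in\bbZ$, any two vertices with $n_\alpha\ge n$ are
joined by a path on which $n_\alpha\ge n$. Moreover,
$\sum_\alpha m(\alpha)=\infty$.
\end{corollary}
{\bf Proof.} By Lemma \ref{Lem nested}, the strips with traverse vectors
$\pm\alpha$ are linearly ordered, and $n_\alpha(x)$ records the position of $x$
among them. Unless the set $\{n_\alpha\ge n\}$ is empty or contains all
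vertices, it consists of the vertices on the $\alpha$-side of a single strip.
Each excursion of a path to the other side can be replaced by a path along the
border of that strip. Finally, $m(\alpha)$ is the number of strips whose
$\alpha$-side does not contain $0$, so $\sum m(\alpha)$ counts all strips. \qed

\section{Spectral data of a discrete holomorphic function}
\label{Sect spectral}

Let $\cR$ be the space of rational functions on the Riemann sphere
$\widehat\bbC$ whose only poles are points $\alpha\in P$, of order at most
$m(\alpha)$.

\begin{lemma}\label{Lem span}
The functions $e(x;\cdot)$, $x\in V(\cD)$, span $\cR$.
\end{lemma}
{\bf Proof.} For a path $0=x_0,x_1,\ldots$, let $\cR_j$ consist of the rational
functions with pole order at most $\max_{l\le j}n_\alpha(x_l)$ at each
$\alpha\in\bbS^1$ and with no other poles. Only one of the numbers $n_\alpha$
increases along an edge. So either $\cR_j=\cR_{j-1}$, or the dimension grows by
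one and $e(x_j;\cdot)\in\cR_j\setminus\cR_{j-1}$. Thus
$e(x_0;\cdot),\ldots,e(x_j;\cdot)$ span $\cR_j$. It remains to take a path
through all vertices. \qed
\medskip

To a discrete holomorphic function $f$ we assign the following function of
directed edges:
\begin{equation}\label{omega}
\omega(x,y)=\frac{f(y)-f(x)}{(\lambda+y-x)\,e(x;\lambda)}=-\omega(y,x).
\end{equation}
Consider a face with the vertices $x$, $x+\alpha$, $x+\beta$, $x+\alpha+\beta$,
and let $f_0,f_1,f_2,f_{12}$ be the values of $f$ there. The sum of $\omega$
around this face, multiplied by $(\lambda+\alpha)(\lambda+\beta)e(x;\lambda)$,
equals
\[
(\alpha+\beta)(f_1-f_2)-(\alpha-\beta)(f_{12}-f_0)=0.
\]
So there are rational functions $g_x(\lambda)$ with $g_0=0$ and
$g_y-g_x=\omega(x,y)$ on all edges. We claim that for every $n\in\bbZ$
\begin{equation}\label{order}
g_y(\lambda)-g_x(\lambda)=O\big((\lambda-\alpha)^n\big),\qquad
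\mbox{whenever}\quad n_\alpha(x)\ge n,\ \ n_\alpha(y)\ge n.
\end{equation}
By Corollary \ref{Cor connected} it suffices to consider neighbors $x,y$. We may
order them so that $y-x\ne-\alpha$, and then (\ref{order}) is read off
(\ref{omega}).

It follows that $g_x$ is regular at $\alpha$ if $n_\alpha(x)\ge0$, and that its
$n$-th Taylor coefficient $c_n(\alpha)$ is the same for all $x$ with
$n_\alpha(x)>n$.

\begin{definition}
The {\itbf spectral data} of $f$ are the formal series
\[
g^{[\alpha]}(\lambda)=\sum_{0\le n<m(\alpha)}c_n(\alpha)(\lambda-\alpha)^n,
\qquad\alpha\in P.
\]
\end{definition}

\begin{proposition}\label{Prop duality}
The formula $f(x)=\ell_f(e(x;\cdot))$ is a bijection between discrete
holomorphic functions $f$ and linear functionals $\ell_f$ on $\cR$. One has
\begin{equation}\label{ell}
\ell_f(r)=f(0)\,r(\infty)+\sum_{\alpha\in P}\Res_{\lambda=\alpha}\,
g^{[\alpha]}(\lambda)\,r(\lambda).
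\end{equation}
In particular, $f(0)$ and the spectral data can be prescribed arbitrarily.
\end{proposition}
{\bf Proof.} Every functional gives a discrete holomorphic function, and
distinct functionals give distinct functions by Lemma \ref{Lem span}. Given $f$,
define $\ell_f$ by (\ref{ell}). At infinity,
$g_x(\lambda)e(x;\lambda)=(f(x)-f(0))/\lambda+O(\lambda^{-2})$, so the residues
of this product at its finite poles add up to $f(x)-f(0)$. If
$n_\alpha(x)\le0$, then (\ref{order}), applied to $x$ and $0$, shows that the
product is regular at $\alpha$. If $n_\alpha(x)>0$, its residue does not change
when $g_x$ is replaced by $g^{[\alpha]}$. Hence $\ell_f(e(x;\cdot))=f(x)$. \qed
\medskip

We say that a function $g$, holomorphic in an open set $W\supset\overline P$,
{\itbf represents} $f$ if (\ref{BMS}) holds for a cycle $\Gamma$ in $W$ that
winds once around the points of $\overline P$ and does not wind around any point
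outside $W$. By the residue theorem and Proposition \ref{Prop duality}, {\em this
happens exactly when the Taylor series of $g$ at each $\alpha\in P$ begins with
$g^{[\alpha]}$.}

\section{Integral representation without growth conditions}
\label{Sect main}

\begin{theorem}\label{Th main}
Let $\cD$ be any rhombic tiling, and let $\sigma$ be a finite positive Borel
measure on $\widehat\bbC$ with $\sigma(P)=0$. The following are equivalent.

a) For every discrete holomorphic function $f$ there is a Borel function $g$
such that
\begin{equation}\label{main}
f(x)=\int g(\lambda)\,e(x;\lambda)\,d\sigma(\lambda),\qquad\forall x\in V(\cD),
\end{equation}
all these integrals being absolutely convergent.

b) $\sum_{\alpha\notin\supp\sigma}m(\alpha)<\infty$.
\end{theorem}
{\bf Proof.} If b) fails, there are infinitely many linearly independent
functions $r_j\in\cR$ of the form $(\lambda-\alpha)^{-n}$ that are bounded on
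$\supp\sigma$. Choose $f$ with $|\ell_f(r_j)|>j\sup_{\supp\sigma}|r_j|$. Formula
(\ref{main}) would imply $g\in L^1(\sigma)$ and $\ell_f(r)=\int gr\,d\sigma$ on
$\cR$, which is impossible.

Assume b). By Corollary \ref{Cor connected}, $\supp\sigma$ contains a point of
$P$. This point is not an atom, so the support is infinite, and no non-zero
element of $\cR$ vanishes almost everywhere. Enumerate the vertices as
$x_0=0,x_1,\ldots$, and put
\[
w_k=\max_{j\le k}|e(x_j;\cdot)|,\qquad \|g\|_k=\int|g|\,w_k\,d\sigma.
\]
Let $E$ be the space of Borel functions with all these norms finite. Choose
numbers $N_k$ with $\sigma\{w_k>N_k\}\le2^{-k}$. The sets
$B_j=\{w_k\le N_k\ \mbox{for all}\ k\ge j\}$ increase to a set of full measure,
and each bounded Borel function vanishing outside some $B_j$ belongs to $E$.
Testing with such functions gives, for $r\in\cR$,
\begin{equation}\label{test}
\Big|\int gr\,d\sigma\Big|\le C\|g\|_k\quad\forall g\in E
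\qquad\Longrightarrow\qquad |r|\le Cw_k\quad\mbox{a.e.}
\end{equation}

Let $\cF_k$ consist of those $r\in\cR$ for which $r/w_k$ is essentially bounded.
These spaces increase, and they exhaust $\cR$ by Lemma \ref{Lem span}. They are
finite-dimensional. Indeed, at a point $\alpha\in P\cap\supp\sigma$ the pole of
$r\in\cF_k$ has order at most $\max_{j\le k}n_\alpha(x_j)$, which vanishes for
all but finitely many $\alpha$. The remaining poles have bounded total order
by b).

We claim that if a functional $\ell$ on $\cR$ vanishes on $\cF_k$, then there is
$g\in E$ with
\begin{equation}\label{step}
\|g\|_k\le2^{-k},\qquad \int gr\,d\sigma=\ell(r)\quad\forall r\in\cF_{k+1}.
\end{equation}
The functions $g\in E$ with $\|g\|_k\le2^{-k}$ define a convex balanced subset
of the finite-dimensional space $\cF_{k+1}^*$. If $\ell$ lies outside this
subset, there is a non-zero $r\in\cF_{k+1}$ with
$|\int gr\,d\sigma|\le|\ell(r)|$ for all these $g$. By (\ref{test}),
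$|r|\le2^k|\ell(r)|w_k$ a.e. Thus $r\in\cF_k$, so $\ell(r)=0$, and therefore
$r=0$. This contradiction proves the claim.

By (\ref{test}) with $C=0$, the map $E\to\cF_0^*$ is surjective. Choose
$g^{(-1)}\in E$ inducing $\ell_f$ on $\cF_0$. For $k=0,1,\ldots$, obtain
$g^{(k)}$ from (\ref{step}), applied to the difference between $\ell_f$ and the
functional induced by $g^{(-1)}+\ldots+g^{(k-1)}$. The series $g=\sum g^{(k)}$
converges absolutely in every norm $\|\cdot\|_j$, and its sum induces $\ell_f$
on all of $\cR$. Taking $r=e(x;\cdot)$ gives (\ref{main}). \qed
\medskip

Arc length on $\bbS^1$ always satisfies b). So does a measure with positive
atoms at all points of a sequence $\lambda_j\notin P$ whose closure contains
$P$. We arrive at the following answer to Kenyon's question. {\em On any rhombic
tiling, any discrete holomorphic function can be written as
\[
f(x)=\frac{1}{2\pi i}\int_{\bbS^1}g(\lambda)e(x;\lambda)\,d\lambda,
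\qquad\mbox{and as}\qquad f(x)=\sum_ja_j\,e(x;\lambda_j),
\]
with absolute convergence at every vertex.}

\section{Estimates of discrete exponential functions}

Estimating (\ref{exp}) factor by factor is of no use when the angles degenerate,
since a short distance may then require very many edges. We estimate gradients
on faces instead.

\begin{lemma}\label{Lem mean}
Let $G:\bbS^1\to\bbC$ be odd and of class $C^1$, and let
$\widetilde G(z)=|z|G(z/|z|)$. For any unit vector $u$, the derivative
$\partial_uH_G$ on any face lies in the closed convex hull of the values of
$\partial_u\widetilde G$.
\end{lemma}
{\bf Proof.} Let the face have sides $\alpha,\beta$. The linear part of $H_G$
agrees with $\widetilde G$ on the lines $\bbR\alpha$ and $\bbR\beta$. If $u$
lies on one of them, then $\partial_uH_G=\partial_u\widetilde G(u)$. Otherwise
these lines meet the line $iu+\bbR u$ in two distinct points, and
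$\partial_uH_G$ is the mean of $\partial_u\widetilde G$ between these points.
\qed
\medskip

For $\lambda\in\widehat\bbC$ and $0\le s<1$ introduce
\begin{equation}\label{sc}
s(\lambda)=\frac{2|\lambda|}{1+|\lambda|^2},\qquad
c(s)=\max_{0\le t\le1}\left(\artanh^2(st)+
\frac{s^2(1-t^2)}{(1-s^2t^2)^2}\right)^{1/2}.
\end{equation}
The function $c$ is continuous and increasing. The inequalities
$\artanh^2y\le y^2/(1-y^2)$ and $1-s^2t^2\ge1-s^2$ give
\[
s\le c(s)\le s/\sqrt{1-s^2}.
\]
Denote by $h_\lambda$ the function $H_G$ with
$G(\alpha)=\log|(\lambda+\alpha)/(\lambda-\alpha)|$. It interpolates
$\log|e(\cdot;\lambda)|$.

\begin{proposition}\label{Prop estimates}
Let $\lambda\in\bbC\setminus\{0\}$, $|\lambda|\neq1$, and $s=s(\lambda)$. For
any vertices $x\ne w$,
\begin{align}
|e(x;\lambda)|&\le\exp\big(c(s)|x|\big),\label{upper}\\
|e(x;\lambda)/e(w;\lambda)|&\le\exp\big(-(s-c(s)\theta)|w-x|\big),\label{decay}
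\end{align}
where $\theta\in[0,\pi]$ is the angle between $\lambda$ and $w-x$. For
$|\lambda|\ge2$ one has, with an absolute constant,
\begin{equation}\label{expansion}
e(x;\lambda)=\exp\big(2x/\lambda+O(|x|\,|\lambda|^{-3})\big).
\end{equation}
\end{proposition}
{\bf Proof.} Put $u=\lambda/|\lambda|$ and $\alpha=ue^{i\varphi}$. Then
$G=\artanh(s\cos\varphi)$. The norm of the gradient of $\widetilde G$ is
$(G^2+G'^2)^{1/2}$, and its maximum is $c(s)$. Further,
\[
\partial_u\widetilde G=G\cos\varphi-G'\sin\varphi
=\cos\varphi\,\artanh(s\cos\varphi)+\frac{s\sin^2\varphi}{1-s^2\cos^2\varphi}
\ge s.
\]
By Lemma \ref{Lem mean}, $h_\lambda$ is $c(s)$-Lipschitz on $\bbC$ and increases
at least at the rate $s$ in the direction $u$. This gives (\ref{upper}). The
point $x+|w-x|u$ is within distance $\theta|w-x|$ of $w$, whence (\ref{decay}).
For (\ref{expansion}), apply the lemma to
$G(\alpha)=\log\frac{\lambda+\alpha}{\lambda-\alpha}-2\alpha/\lambda$, for which
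$|G|+|G'|=O(|\lambda|^{-3})$. \qed

\section{Cauchy formula and Green's function}

\begin{lemma}\label{Lem rays}
Let $x$ be a vertex, $Q$ a face, $w$ a vertex of $Q$, and
$z\in Q\setminus\{x\}$. Then $e(x;\cdot)/e(w;\cdot)$ has no pole on the ray
$\bbR_+(z-x)$.
\end{lemma}
{\bf Proof.} With $u=(z-x)/|z-x|$, we have to show that
$n_u(x)\le\min_Qn_u$. Recall that $n_u$ is non-decreasing on the line $x+\bbR u$.
If $Q$ has no side parallel to $u$, then $n_u$ is constant on $Q$, and we are
done. Otherwise the line meets $Q$ in a unit segment, and $n_u=\min_Qn_u$ at its
initial point. The segment contains $z$ and has no vertex in its relative
interior, so its initial point does not precede $x$. \qed
\medskip

Let $v$ be a vertex of $Q$, and let $\alpha,\beta$ be the sides of $Q$ issuing
from $v$, in counterclockwise order. Put $d_v(Q)=\beta-\alpha$, and
\begin{equation}\label{k}
k(Q;\lambda)=\frac{1}{(\lambda+\alpha)(\lambda+\beta)\,e(v;\lambda)}
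=-\frac{1}{2\lambda}\,\partial\Big(\frac1{e(\cdot;\lambda)}\Big)(Q).
\end{equation}
The second expression shows that $k$ does not depend on $v$. From the first one,
\begin{equation}\label{telescope}
d_v(Q)k(Q;\lambda)=\frac1{e(v;\lambda)}
\Big(\frac1{\lambda+\alpha}-\frac1{\lambda+\beta}\Big),\qquad\mbox{so that}\quad
\sum_{Q\ni v}d_v(Q)k(Q;\lambda)=0.
\end{equation}
As in \cite{K}, define the {\it Cauchy kernel} by
\[
C(Q,x)=\int_{\bbR_+(z-x)}e(x;\lambda)k(Q;\lambda)\,d\lambda,\qquad
z\in Q\setminus\{x\}.
\]
The integrand is $O(\lambda^{-2})$ at infinity. By Lemma \ref{Lem rays}, the
integral exists and does not depend on $z$. For any function $\phi$ on the
vertices put
\[
D\phi(Q)=\sum_{v\in Q}\phi(v)d_v(Q).
\]
Equation (\ref{CR}) says that $Df(Q)=0$.

\begin{proposition}\label{Prop Cauchy}
If $\phi$ has finite support, then
$2\pi i\,\phi(x)=\sum_QD\phi(Q)\,C(Q,x)$.
\end{proposition}
{\bf Proof.} The coefficient of $\phi(v)$ on the right is
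$\sum_{Q\ni v}d_v(Q)C(Q,x)$. For $v\ne x$, take $z=v$ in all terms; the sum
vanishes by (\ref{telescope}). For $v=x$, the first formula in
(\ref{telescope}) shows that $d_x(Q)C(Q,x)$ is $i$ times the angle of $Q$ at
$x$. \qed
\medskip

The same tools apply to the discrete logarithmic function of \cite{K,BMS},
\begin{equation}\label{Log}
L(0)=0,\qquad L(x)=\sum_{\alpha\in P}\Res_{\lambda=\alpha}\,
\frac{\log\lambda}{2\lambda}\,e(x;\lambda),\qquad|\arg\lambda-\arg x|<\pi.
\end{equation}
Let $\Delta$ be the Laplacian on black vertices, in which a diagonal has the
weight $\tan(\varphi/2)$, where $\varphi$ is the rhombus angle at its ends.

\begin{proposition}\label{Prop Green}
On any rhombic tiling, $L$ is single-valued at black vertices, $\Delta L$ equals
$2\pi$ at $0$ and vanishes elsewhere, and for all black $x\neq0$
\[
\big|L(x)-\log(2|x|)-\gamma_{\rm Euler}\big|\le C|x|^{-2},
\]
where $C$ is an absolute constant.
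\end{proposition}
For bounded angles, with $C$ depending on the bound, this is due to Kenyon
\cite{K} and B\"ucking \cite{Bu}; see also \cite[Theorem 2.5]{CS}. The
proposition is not used below, and its proof is given in the Appendix.

\section{Functions of exponential type}

For $0\le s<1$ consider the annulus
$W_s=\{\lambda:\ s(\lambda)>s\}\supset\bbS^1$. For $s>0$ it is
$\{\rho<|\lambda|<1/\rho\}$, where $2\rho/(1+\rho^2)=s$.

\begin{theorem}\label{Th Polya}
Let $\cD$ be any rhombic tiling.

a) A discrete holomorphic function of type $\tau<1$ is represented by exactly
one function $g$ holomorphic in $W_\tau$.

b) If $g$ is holomorphic in $W_s$, then the functions represented by $g$ have
type at most $c(s)$.
\end{theorem}
{\bf Proof.} For b), take $\Gamma=\partial W_{s'}$ in (\ref{BMS}), use
(\ref{upper}), and let $s'\downarrow s$. If two functions holomorphic in $W_s$
represent $f$, their difference vanishes at each $\alpha\in P$ to order at least
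$m(\alpha)$. Since $\sum m(\alpha)=\infty$, the difference is zero. So it is
enough to construct $g$ in $W_s$ for each $s\in(\tau,1)$.

Fix such an $s$, and let $K=\widehat\bbC\setminus W_s$, a union of two closed
discs. For $r$ holomorphic near $K$ write $\|r\|=\max_K|r|$. Let $\gamma_z$ be
the part of the ray $\bbR_+z$ lying in $K$, and let $z_Q$ be the center of $Q$.
Define
\[
I_r(Q)=\int_{\gamma_{z_Q}}r(\lambda)k(Q;\lambda)\,d\lambda,\qquad
M_r(v)=\sum_{Q\ni v}d_v(Q)I_r(Q).
\]
We shall show that
\begin{equation}\label{reproducing}
\ell(r)=\frac1{2\pi i}\sum_vf(v)M_r(v)
\end{equation}
is a bounded functional which agrees with $\ell_f$ on $\cR$.

{\it Boundedness.} Let $v\ne0$. By (\ref{telescope}), we may subtract from each
$I_r(Q)$ in $M_r(v)$ the same integral over $\gamma_v$. By Cauchy's theorem in
the two discs, the difference is an integral over two arcs of $\partial W_s$.
Their angular size is the angle $\theta$ between $v$ and $z_Q$, and
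\[
\theta\le\pi|z_Q-v|/|v|\le\pi/|v|.
\]
On these arcs, (\ref{k}) and (\ref{decay}) give
$|k(Q;\lambda)|\le(1-|\lambda|)^{-2}\exp(\pi c(s)-s|v|)$. Now
$|d_v(Q)|\,|z_Q-v|=\area(Q)$. Writing $a(v)=\sum_{Q\ni v}\area(Q)$, we obtain
\begin{equation}\label{M}
|M_r(v)|\le\frac{2\pi\rho\,e^{\pi c(s)}}{(1-\rho)^2}\;
\frac{a(v)\,e^{-s|v|}}{|v|}\;\|r\|.
\end{equation}
Also $|I_r(Q)|\le2\rho(1-\rho)^{-1}\|r\|$ for $Q\ni0$, which bounds $M_r(0)$.
The sum of $a(v)$ over $j\le|v|\le j+1$ is $O(j+1)$, however many vertices there
are. Since $\tau<s$, the series (\ref{reproducing}) converges absolutely, and
$\ell$ is bounded.

{\it Agreement with $\ell_f$.} Fix a vertex $x$, and let $r=e(x;\cdot)$.
Constants in this step may depend on $x$ and $s$. For large $R$ take the cut-off
function $\chi(z)=\min(1,\max(0,R+1-|z|))$. Then $D(\chi f)(Q)=0$ unless $Q$
meets the ring $R\le|z|\le R+1$. Every face has a diagonal of length at least
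$\sqrt2$, so $|\partial f(Q)|\le\sqrt2\max_Q|f|$. The increment of $\chi f$ along
either diagonal is therefore at most $(1+\sqrt2)\max_Q|f|$ times the length of
that diagonal. It follows that
\begin{equation}\label{cutoff}
|D(\chi f)(Q)|\le10\,\area(Q)\max_Q|f|.
\end{equation}

For faces meeting the ring we claim that
\begin{equation}\label{middle}
C(Q,x)-I_r(Q)=O(e^{-sR}).
\end{equation}
The difference is the integral of $rk$ over a path that crosses $W_s$ radially
in the direction $z_Q-x$, preceded and followed by arcs of $\partial W_s$ of
angular size $O(1/R)$. Let $w,w'$ be the ends of a diagonal of $Q$ of length at
least $\sqrt2$. By (\ref{k}),
\[
r(\lambda)k(Q;\lambda)=\frac1{2\lambda(w'-w)}
\left(\frac{e(x;\lambda)}{e(w;\lambda)}-\frac{e(x;\lambda)}{e(w';\lambda)}\right).
\]
In the first term, Lemma \ref{Lem rays} allows us to turn the radial part of the
path to the direction $w-x$. The arcs remain of size $O(1/R)$. Then
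(\ref{decay}) bounds the integrand by $O(e^{-sR})$: on the radial part
$\theta=0$ and $s(\lambda)\ge s$, while on the arcs $\theta|w-x|=O(1)$. The
second term is treated in the same way. This proves (\ref{middle}).

The faces meeting the ring have total area $O(R)$. By Proposition
\ref{Prop Cauchy}, (\ref{cutoff}) and (\ref{middle}), as $R\to\infty$,
\[
2\pi i\,f(x)=\sum_QD(\chi f)(Q)I_r(Q)+o(1)=\sum_v\chi(v)f(v)M_r(v)+o(1).
\]
Thus $\ell(e(x;\cdot))=f(x)$. In particular, $\ell(1)=f(0)$.

{\it Construction of $g$.} For $\lambda\in W_s$ put
\begin{equation}\label{g}
g(\lambda)=\ell\Big(\zeta\mapsto\frac1{\zeta-\lambda}\Big).
\end{equation}
This function is holomorphic because $\ell$ is bounded. For $s<s'<1$ and
$\zeta\in K$, Cauchy's formula gives
\[
e(x;\zeta)-1=\frac1{2\pi i}\int_{\partial W_{s'}}
\frac{e(x;\lambda)}{\zeta-\lambda}\,d\lambda,
\]
and the Riemann sums converge uniformly on $K$. Applying $\ell$, we get
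(\ref{BMS}). \qed

\begin{corollary}\label{Cor Liouville}
On any rhombic tiling and for any integer $n\ge0$, the discrete holomorphic
functions with $f(x)=O((1+|x|)^n)$ form a space of dimension $2n+2$. It is
spanned by the Taylor coefficients of $e(x;\lambda)$ of orders $0,\ldots,n$ at
$\lambda=0$ and at $\lambda=\infty$.
\end{corollary}
{\bf Proof.} For such an $f$, the function $g$ is holomorphic in
$\bbC\setminus\{0\}$. By (\ref{M}), the norm of $\ell$ is $O(\rho^{-n})$ as
$\rho\to0$. Using (\ref{g}) on the circles $|\lambda|=(2\rho)^{\pm1}$, we find
$g=O(|\lambda|^{-n-1})$ at $0$ and $g=O(|\lambda|^{n-1})$ at $\infty$. So $g$ is
a linear combination of $\lambda^{-n-1},\ldots,\lambda^{n-1}$. Conversely, for
such $g$, integration over the circles of radii $(2+|x|)^{\pm1}$ and
(\ref{upper}) give $f(x)=O((1+|x|)^n)$. The pair $(f(0),g)$ is uniquely
determined by $f$, and evaluating (\ref{BMS}) yields the stated functions. \qed
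\medskip

{\bf Remark.} For $n=0$, compare the Liouville theorem for bounded harmonic
functions in \cite{LLLR}, which also needs no bound on the angles.

\section{Sharpness of the bounds}

\begin{theorem}\label{Th sharp}
a) For each $\tau\in(0,1)$ there are a tiling and a discrete holomorphic
function of type $\tau$ for which $g$ has a pole on $\partial W_\tau$.

b) The number $c(s)$ in Theorem \ref{Th Polya} cannot be decreased.

c) There are a tiling and a discrete holomorphic function of type $1$ which is
not represented by any function holomorphic near $\overline P$. For each
$\eta>0$, such a function of type less than $1+\eta$ exists on a tiling with
three slopes.
\end{theorem}
{\bf Proof.} For $\lambda_0\in\bbC\setminus\bbS^1$, the function
$e(\cdot;\lambda_0)$ is represented by $g=1/(\lambda_0-\lambda)$. On the lattice
with sides $\alpha,\beta$, the function $h_{\lambda_0}$ is linear, and the type
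is the norm of its gradient. As $\beta\to\alpha$, this gradient tends to the
gradient of $\widetilde G$ at $\alpha$. Choosing $\alpha$ where the latter has
the norm $c(s(\lambda_0))$, we get b).

For the other statements, stack horizontal rows indexed by $k\in\bbZ$, the
$k$-th row consisting of rhombi with sides $1$ and $e^{i\epsilon_k}$. We take
either $\epsilon_k=1/(2+|k|)$, or a constant $\epsilon_k\in(0,1/2]$. In both
cases the rows fill the plane. For $\lambda_0\in i\bbR_+$, the gradient of
$h_{\lambda_0}$ on the $k$-th row is vertical, of length
\begin{equation}\label{row}
\artanh\big(s(\lambda_0)\sin\epsilon_k\big)/\sin\epsilon_k.
\end{equation}
If $\epsilon_k\to0$, then $e(\cdot;\lambda_0)$ has type $s(\lambda_0)$, which
proves a).

Now insert infinitely many rows of squares in the upper half-plane, the $n$-th
one above the height $n^2$. Then $m(i)=\infty$. Let $f$ have $f(0)=0$, the
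spectral datum $g^{[i]}=\sum_{n\ge1}n!\,(\lambda-i)^{n-1}$, and all other data
zero. This series diverges, so no holomorphic function represents $f$. The
function $f$ vanishes below the first row of squares. If $x$ lies above exactly
$N$ such rows, then $N\le|x|^{1/2}$ and
\begin{equation}\label{counter}
f(x)=\sum_{n=1}^Nn!\,\Res_{\lambda=i}\,(\lambda-i)^{n-1}e(x;\lambda).
\end{equation}
Let $\kappa=\lim_{k\to\infty}\artanh(\sin\epsilon_k)/\sin\epsilon_k$. As
$\lambda\to i$, the gradient of $h_\lambda$ on the original rows tends to the
vertical vector of length (\ref{row}) with $s(\lambda_0)=1$. The convergence is
uniform in $k$, because $G(e^{i\varphi})$ converges in $C^1$ on
$0\le\varphi\le1/2$. The horizontal component of the gradient is the same on all
rows. A vertical edge contributes at most $\log(3/\delta)$ when
$|\lambda-i|=\delta<1$. Hence, for every $\kappa'>\kappa$ there is a $\delta$
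such that
\[
\log|e(x;\lambda)|\le\kappa'|x|+N\log(3/\delta)+O(1),\qquad|\lambda-i|=\delta.
\]
Computing the residues in (\ref{counter}) on this circle, and using
$N\log N=o(|x|)$, we obtain $\tau(f)\le\kappa$. On the other hand,
$\tau(f)\ge1$ by Theorem \ref{Th Polya}. If $\epsilon_k\to0$, then $\kappa=1$.
If $\epsilon_k$ is a small constant, then there are three slopes and
$\kappa<1+\eta$. \qed
\medskip

{\bf Remark.} The last example satisfies the hypotheses of the theorem in
\cite[Sect.~7]{BMS}, but not its conclusion. The proof given there extends $f$
from a surface in $\bbZ^d$ to the coordinate axes, and checks that an
exponential bound survives the steps leading away from the origin. Reaching the
axes also requires steps towards the origin, and in these the bound can be lost.
The rest of that proof is unaffected, so the theorem holds if the exponential
bound is assumed on the axes.

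\section{Quasicrystallic tilings}

For $1\le n\le m(\alpha)$ put
$R_\alpha(n)=\min\{|x|:\ x\in V(\cD),\ n_\alpha(x)\ge n\}$. Up to a bounded
error, this is the distance to the $n$-th strip of slope $\alpha$.

\begin{theorem}\label{Th quasi}
Let $\cD$ be quasicrystallic.

a) Every discrete holomorphic function of finite type is represented by a
function holomorphic near $P$, if and only if $R_\alpha(n)=O(n)$ for all
$\alpha\in P$.

b) Suppose that $n_\alpha(x)=\langle\xi_\alpha,x\rangle+o(|x|)$ for all
$\alpha\in A$, with non-zero vectors $\xi_\alpha\in\bbR^2\simeq\bbC$. Put
$\Lambda(\lambda)=-\sum_{\alpha\in A}\xi_\alpha\log|\lambda-\alpha|$. Then, for
every $\tau\ge0$, a discrete holomorphic function has type at most $\tau$ if and
only if it is represented by a function holomorphic in
\[
\Omega_\tau=A\cup\{\lambda\in\bbC\setminus A:\ |\Lambda(\lambda)|>\tau\}.
\]
\end{theorem}
The assumption of b) holds for periodic tilings, and for Penrose tilings by
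their pentagrid description \cite{dB}.
\medskip

{\bf Proof.} There are finitely many shapes of faces, so unit discs meet a
bounded number of edges. In particular, each $x$ is joined to $0$ by a path of
$O(|x|)$ edges near the segment $[0,x]$. Fix $\delta<1/2$ smaller than the
distances between the points of $A$. For $\alpha\in A$, on the circle
$|\lambda-\alpha|=\delta$ we have $|e(x;\lambda)|^{\pm1}\le C^{|x|}$.

a) If $f$ has finite type, then (\ref{omega}) gives
$|g_x(\lambda)|\le C_1^{|x|+1}$ on this circle. Suppose that
$R_\alpha(n)=O(n)$, and choose $x$ with $n_\alpha(x)>n$ and $|x|=O(n+1)$. The
function $g_x$ is holomorphic inside the circle, and Cauchy's inequality yields
$|c_n(\alpha)|\le C_2^{n+1}$. So all spectral data converge, and their sums
represent $f$.

Conversely, let $R_\alpha(n_j)/n_j\to\infty$ along an increasing sequence $n_j$.
Define $f$ by $f(0)=0$ and the divergent series
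\[
g^{[\alpha]}=\sum_j\exp\big(R_\alpha(n_j)\big)(\lambda-\alpha)^{n_j-1},
\]
all other data being zero. Only terms with $n_j\le n_\alpha(x)$ contribute to
$f(x)$, and for these $R_\alpha(n_j)\le|x|$. Hence
$|f(x)|\le e^{|x|}C^{|x|}\sum_j\delta^{n_j}$, and $f$ has finite type.

b) Locally uniformly in $\lambda\in\bbC\setminus A$,
\begin{equation}\label{linear}
\log|e(x;\lambda)|=\langle\Lambda(\lambda),x\rangle+o(|x|).
\end{equation}
Since $\xi_{-\alpha}=-\xi_\alpha$, we have $\Lambda(\infty)=0$, and
$\Omega_{\tau+\eta}$ is relatively compact in $\Omega_\tau$ for $\eta>0$. If $g$
is holomorphic in $\Omega_\tau$, choose $\Gamma$ in (\ref{BMS}) outside the
closure of $\Omega_{\tau+\eta}$. Then (\ref{linear}) gives
$\tau(f)\le\tau+\eta$.

Conversely, let $\tau(f)\le\tau$ and $\lambda_0\in\Omega_\tau\setminus A$. Call
a closed convex sector $\Sigma$ with non-empty interior admissible if
$\langle\Lambda(\lambda_0),u\rangle>\tau$ for all its unit vectors $u$. By
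(\ref{linear}), the terms (\ref{omega}) decay exponentially on edges within
distance $2$ of $\Sigma$, uniformly for $\lambda$ near $\lambda_0$. They are
therefore summable. Two distant vertices in $\Sigma$ are joined by a simple path
of such edges which stays far from $0$. So $g_x(\lambda)$ has a locally uniform
limit $g(\lambda)$ as $x\to\infty$ in $\Sigma$. Any two admissible sectors lie
in a third one, so $g$ is a well defined holomorphic function on
$\Omega_\tau\setminus A$.

A narrow sector around $\xi_\alpha$ is admissible throughout a punctured disc
centered at $\alpha$, and $n_\alpha(x)\to+\infty$ in this sector. The functions
$g_x$ are then holomorphic in the whole disc, and they converge there by the
maximum principle. The Taylor series of the limit is $g^{[\alpha]}$, so $g$
represents $f$. \qed

\section{Concluding remarks}

Theorem \ref{Th main} gives no bound for the integral of
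$|g(\lambda)e(x;\lambda)|$ in terms of the growth of $f$. In general, even
exponential growth is not inherited. Take a tiling by rows with three slopes in
which $R_i(n)/n$ is unbounded but has a finite lower limit. Let $f$ be the
function of finite type with divergent $g^{[i]}$ from Theorem \ref{Th quasi}.
Suppose that $\int|g\,e(x;\cdot)|\,d\sigma\le C^{|x|+1}$. Letting $x\to\infty$
with $n_i(x)/|x|$ bounded from below, we see that $g=0$ a.e.\ near $i$. Then the
coefficients $c_n(i)=\int g\,(\lambda-i)^{-n-1}d\sigma$ grow at most
exponentially, a contradiction.

The number $1$ is the threshold common to all tilings. An individual tiling may
have a larger one, and Theorem \ref{Th quasi} decides when it is infinite in the
quasicrystallic case. We have not determined the threshold of a general
individual tiling.

\appendix
\section{Appendix: proof of Proposition \ref{Prop Green}}

Recall that $e(x;-\lambda)=e(0;\lambda)/e(x;\lambda)$. By Lemma \ref{Lem rays},
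if $x$ is a vertex of $Q$, then $e(x;\cdot)$ has no poles on the rays
$-\bbR_+z$, $z\in Q\setminus\{0\}$. So (\ref{Log}) makes sense, and one branch of
the logarithm serves for all four vertices of $Q$. Thus $L$ is a multivalued
discrete holomorphic function. Increasing $\arg x$ by $2\pi$ adds
$\pi i(e(x;\infty)-e(x;0))$ to $L(x)$, which is zero for black $x$. By
(\ref{CR}), $i\Delta L(v)$ is the increment of $L$ along the white neighbors of
$v$, taken once around $v$ counterclockwise. This increment vanishes for
$v\ne0$. It equals $2\pi i$ for $v=0$, because $L(\alpha)=\log\alpha$ at the
neighbors of $0$.

Let $x\neq0$ be black, and put $u=x/|x|$. Following \cite{K}, write (\ref{Log})
as an integral over the boundary of the annulus $\delta<|\lambda|<1/\delta$ slit
along $-\bbR_+u$. Since $e(x;-tu)=\overline{e(x;-u/t)}$, this gives
\[
L(x)=\lim_{\delta\to0}\left(\log\frac1\delta-
{\rm Re}\int_\delta^1e(x;-u/t)\,\frac{dt}t\right).
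\]
By (\ref{decay}) with $\theta=0$, we have $|e(x;-u/t)|\le e^{-|x|t}$ for
$0<t\le1$. Combine this with (\ref{expansion}) and with
$|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$. We obtain
\[
\big|e(x;-u/t)-e^{-2|x|t}\big|\le
\begin{cases}C|x|t^3e^{-|x|t},&0<t\le1/2,\\ 2e^{-|x|/2},&1/2\le t\le1.\end{cases}
\]
So replacing $e(x;-u/t)$ by $e^{-2|x|t}$ changes the integral by
$O(|x|^{-2})$. After this replacement the limit equals
\[
\log(2|x|)+\gamma_{\rm Euler}+\int_{2|x|}^\infty e^{-t}\,\frac{dt}t,
\]
and the last term is $O(|x|^{-2})$ as well. All constants are absolute. \qed

\end{document}
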